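\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbf P}}
\def\O{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Vanishing and Fujita's conjecture via toric monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs, in any characteristic, of Musta\c{t}\u{a}'s vanishing
theorem for toric varieties and of his strong form of Fujita's conjecture for
smooth complete toric varieties. The first theorem comes from an equality of
two \v{C}ech complexes. The second comes from one identity for the orders of
vanishing of a monomial, and projective space is its equality case. We use
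neither the toric Nakai criterion nor Mori theory.
\end{abstract}

\maketitle

\section*{\bf Introduction}

The purpose of this note is to prove the two principal theorems of
Musta\c{t}\u{a}'s paper \cite{Mu} directly from the description of sections
by monomials. The two proofs are independent of each other and of the results
in that paper.

Throughout, $X$ is a toric variety with prime invariant divisors
$D_1,\ldots,D_d$. We begin with the theorem of Kawamata--Viehweg type
(\cite{Mu}, Theorem 0.1).

\begin{theorem}\label{vanishing}
Let $D$ be an invariant Weil divisor on $X$ and let $E=\sum_ja_jD_j$ have
rational coefficients in $[0,1]$.
\begin{enumerate}
\item Let $i\geq0$, and let $m\geq1$ be an integer for which $m(D+E)$ is
integral. If $H^i(\O_X(D+m(D+E)))$ vanishes, then so does $H^i(\O_X(D))$.
\item If $X$ is complete and $D+E$ is $\QQ$-ample, then $H^i(\O_X(D))=0$ for
all $i\geq1$.
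\end{enumerate}
\end{theorem}

The proof in \cite{Mu} uses local cohomology over Cox's ring, and assumes in
(1) that $m(D+E)$ is Cartier. Fujino (\cite{Fj2}, Section 2) removed this
assumption and gave the simplest earlier proof we know. He constructs a split
injection along the multiplication map of a smooth open subset of $X$ and
pushes it forward to $X$. He also reports that Payne obtained (1) by another
method; we have not seen that argument.

We observe that the \v{C}ech complex of $D$ in weight $u$ is the same as that
of $D+m(D+E)$ in weight $(m+1)u$. The comparison of signs behind this is
Musta\c{t}\u{a}'s, and $u\mapsto(m+1)u$ is the effect of Fujino's map on
characters. Thus for this theorem we claim no new mechanism. The
simplification is that the coordinate ring, the morphism, the splitting and
the passage to an open subset can all be omitted.

\medskip

Our main simplification concerns the second theorem. For an ample line bundle
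$L$ on a smooth projective variety $Y$ of dimension $n$, Fujita \cite{Ft}
conjectured the global generation of $\omega_Y\otimes L^{n+1}$ and the very
ampleness of $\omega_Y\otimes L^{n+2}$. On a toric variety the canonical
divisor is $-\sum_jD_j$, and more is true (\cite{Mu}, Theorem 0.3).

\begin{theorem}\label{fujita}
Suppose that $X$ is smooth and complete, of dimension $n\geq1$. Let
$L\in\Pic(X)$ and let $B$ be a sum of $m$ distinct prime invariant divisors.
\begin{enumerate}
\item If $L$ has degree at least $n$ on each integral invariant curve, then
$L(-B)$ is globally generated, except when $(X,L)\simeq(\PP^n,\O(n))$ and
$m=n+1$.
\item If $L$ has degree at least $n+1$ on each integral invariant curve, then
$L(-B)$ is very ample, except when $(X,L)\simeq(\PP^n,\O(n+1))$ and $m=n+1$.
\end{enumerate}
\end{theorem}

Musta\c{t}\u{a} deduces this from Theorem~\ref{vanishing} and the toric Nakai
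criterion, by several inductions on the dimension. Laterveer \cite{La} and
Fujino \cite{Fj1} approach such statements through toric Mori theory, and Lin
\cite{Li}, Payne \cite{Pa}, and Ogata and Zhao \cite{OZ} approach them
combinatorially. These five papers allow singularities.

The closest to ours are \cite{Pa} and \cite{OZ}. We take from them the idea
that the polytope of $L$ contains a large simplex at each vertex. For
$B=\sum_jD_j$, the monomials we use appear in \cite{OZ}, Sections 4 and 5,
where $L$ is assumed ample. Payne treats every $B$. Starting from the
polytope, he bounds the degrees of $L(-B)$ on invariant curves. He then gains
the last unit by a separate argument, with two cases according to whether the
polytope is a simplex, and passes back from degrees to sections. To start
either argument from the hypotheses of Theorem~\ref{fujita}, one needs the
toric Nakai criterion.

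We use only the formula for the change in a local generator of $L$ across a
wall of the fan. Applied repeatedly, it shows in a few lines that these
generators are global sections, which replaces the Nakai criterion. Averaged
over the walls of one cone, it gives identity \eqref{average}. That identity
yields the sections for both parts of the theorem, with the sharp bounds, and
its equality case is the fan of $\PP^n$. No degree of $L(-B)$ has to be
estimated, and there is no cohomology or induction on the dimension.

\medskip

The first section fixes notation and the second proves
Theorem~\ref{vanishing}. The third section contains the wall formula, and the
fourth proves Theorem~\ref{fujita}. A closing remark shows that the same
argument gives Fujino's freeness theorem for singular toric varieties.

\section{Monomial sections on a toric variety}

We work over an algebraically closed field $k$ and follow the notation of
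\cite{Fu}. Thus $X$ is given by a fan $\Delta$ in $N\otimes\RR$, and $M$ is
the lattice dual to $N$. The affine open sets $U_\sigma$, for
$\sigma\in\Delta$, cover $X$ and satisfy
$U_\sigma\cap U_\tau=U_{\sigma\cap\tau}$. Let $R=\{v_1,\ldots,v_d\}$ be the
set of primitive generators of the rays. If $v=v_j$, we also write $D_v$ for
$D_j$.

We need two basic facts (see \cite{CLS}, Sections 4.1 and 4.3). For $u\in M$
we have $\dv(\chi^u)=\sum_j\langle u,v_j\rangle D_j$. For a Weil divisor
$D=\sum_jb_jD_j$, the space $H^0(U_\sigma,\O_X(D))$ has as a basis the
monomials $\chi^u$ such that
\begin{equation}\label{sections}
\langle u,v_j\rangle+b_j\geq0\quad\text{whenever }v_j\in\sigma.
\end{equation}

\section{The vanishing theorem}

\begin{proof}[Proof of Theorem~\ref{vanishing}]
(1) Write $D=\sum_jb_jD_j$ and $D'=D+m(D+E)$. The cohomology of $\O_X(D)$ is
computed by the \v{C}ech complex of the cover $\{U_\sigma\}$. Restriction maps
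send $\chi^u$ to $\chi^u$, so this complex is a direct sum
$\bigoplus_{u\in M}C(D,u)$. Each intersection of sets of the cover contributes
to $C(D,u)$ a copy of $k$ if \eqref{sections} holds for its cone, and $0$
otherwise, and the restriction maps between copies of $k$ are identities.
Hence $C(D,u)$ depends only on which of the integers
$z_j=\langle u,v_j\rangle+b_j$ are nonnegative.

For $C(D',(m+1)u)$ the corresponding integers are $(m+1)z_j+ma_j$. Since
$0\leq ma_j\leq m$, we have
$$z_j\geq0\iff(m+1)z_j+ma_j\geq0.$$
Therefore $C(D,u)\simeq C(D',(m+1)u)$. If $H^i(\O_X(D'))=0$, then every
$C(D,u)$ is exact in degree $i$, so $H^i(\O_X(D))=0$.

(2) Choose $m\geq1$ such that $H=m(D+E)$ is an ample Cartier divisor. By
Serre's theorem (\cite{Ha}, III.5.3), a coherent sheaf on a complete variety
has no higher cohomology once it is twisted by a large power of an ample line
bundle. So for $t\gg0$ the sheaf
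$\O_X(D+tH)\simeq\O_X(D)\otimes\O_X(H)^{t}$ has no higher cohomology. Now
apply (1) with $tm$ in place of $m$.
\end{proof}

\section{Line bundles and invariant curves}

From now on $X$ is smooth and complete of dimension $n\geq1$, and
$L=\O_X(A)$ with $A$ invariant.

Let $\sigma$ be a maximal cone. We denote its generators by
$w_1,\ldots,w_n\in R$ and the dual basis of $M$ by $e_1,\ldots,e_n$. Thus
$U_\sigma=\Spec k[x_1,\ldots,x_n]$, where $x_i=\chi^{e_i}$. The wall
$\tau_i=\sigma\cap e_i^\perp$ lies in exactly one other maximal cone
$\sigma_i$. Let $t_i$ be the degree of $L$ on the invariant curve $V(\tau_i)$.

There is a unique divisor $A_\sigma=A+\dv(\chi^{u_\sigma})$, with
$u_\sigma\in M$, which is zero on $U_\sigma$. We write
$$A_\sigma=\sum_{v\in R}h_v(\sigma)D_v,$$
so that $h_v(\sigma)=0$ for $v\in\sigma$. The following formula is well known
(see \cite{Pa}, Lemma 2).

\begin{lemma}\label{wall}
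For every $v\in R$ and every $i$, we have
$h_v(\sigma_i)=h_v(\sigma)+t_i\langle e_i,v\rangle$.
\end{lemma}

\begin{proof}
The difference $u_{\sigma_i}-u_\sigma$ vanishes on $\tau_i$, so
$A_{\sigma_i}=A_\sigma+\dv(x_i^t)$ for some $t\in\ZZ$. Hence $A_{\sigma_i}$ is
zero on $U_{\sigma_i}$ and equals $\dv(x_i^t)$ on $U_\sigma$. These two open
sets cover $V(\tau_i)$, which meets $U_\sigma$ in the $x_i$-axis. Therefore
$A_{\sigma_i}$ has degree $t$ on $V(\tau_i)$, that is, $t=t_i$.
\end{proof}

The next lemma is the combinatorial content of the toric Nakai criterion
(\cite{Od}, Theorem 2.18, and \cite{Mu}, Theorem 3.2). We prove it by the
descent used in the simplex method of linear programming.

\begin{lemma}\label{descent}
If $L$ has positive degree on each integral invariant curve, then
$h_v(\sigma)>0$ for every maximal cone $\sigma$ and every
$v\in R\setminus\sigma$.
\end{lemma}

\begin{proof}
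Since $v\notin\sigma$, some $\langle e_i,v\rangle$ is negative, and then
$h_v(\sigma)>h_v(\sigma_i)$ by Lemma~\ref{wall}. If $v\notin\sigma_i$, repeat
this step from $\sigma_i$. As $h_v$ strictly decreases and $\Delta$ is finite,
we reach a maximal cone containing $v$, and there $h_v$ is zero.
\end{proof}

\section{Fujita's conjecture for smooth toric varieties}

We keep the notation of Section 3. Both parts of Theorem~\ref{fujita} follow
from the proposition below. It says that a monomial of small degree in
$x_1,\ldots,x_n$, viewed as a section of $\O_X(A_\sigma)$, vanishes along the
whole complement of $U_\sigma$.

\begin{proposition}\label{monomial}
Let $l\geq1$ be an integer. Suppose that $L$ has degree at least $l$ on each
integral invariant curve and that $(X,L)\not\simeq(\PP^n,\O(l))$. Let
$u=\sum_ic_ie_i$, where the $c_i$ are nonnegative integers with
$\sum_ic_i\leq l$. If $\sum_ic_i=l$, assume also that all $c_i$ are positive.
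Then
$$h_v(\sigma)+\langle u,v\rangle\geq1\quad\text{for every }
v\in R\setminus\sigma.$$
\end{proposition}

\begin{proof}
Lemma~\ref{wall} gives
\begin{equation}\label{average}
h_v(\sigma)+\langle u,v\rangle
=\Bigl(1-\sum_{i=1}^n\frac{c_i}{t_i}\Bigr)h_v(\sigma)
+\sum_{i=1}^n\frac{c_i}{t_i}\,h_v(\sigma_i).
\end{equation}
The left side is an integer. Each term on the right is nonnegative, by
Lemma~\ref{descent} and because $t_i\geq l$. So it is enough to rule out that
all these terms are zero.

Suppose they are. Since $h_v(\sigma)>0$, we get $\sum_ic_i/t_i=1$. This forces
$\sum_ic_i=l$, so all $c_i$ are positive and all $t_i$ equal $l$. It follows
that $h_v(\sigma_i)=0$ for every $i$.

By Lemma~\ref{wall}, each coordinate $\langle e_i,v\rangle$ is then
$-h_v(\sigma)/l$. As $v$ is primitive, $v=-(w_1+\cdots+w_n)$ and
$h_v(\sigma)=l$. By Lemma~\ref{descent} we have $v\in\sigma_i$, so $\sigma_i$
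is spanned by $\tau_i$ and $v$. Thus $\sigma,\sigma_1,\ldots,\sigma_n$ are the
maximal cones of the fan of $\PP^n$. They cover $N\otimes\RR$, so
$X\simeq\PP^n$ and $A_\sigma=lD_v$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fujita}]
Put $l=n$ in (1) and $l=n+1$ in (2). If $(X,L)\simeq(\PP^n,\O(l))$, then
$L(-B)\simeq\O(l-m)$ with $m\leq n+1$, and both assertions are clear. We may
therefore assume that Proposition~\ref{monomial} applies.

Write $B=\sum_v\varepsilon_vD_v$, with $\varepsilon_v\in\{0,1\}$. For a
maximal cone $\sigma$, set
$$u=\sum_{i=1}^n\varepsilon_{w_i}e_i,\qquad
Z_\sigma=A_\sigma-B+\dv(\chi^u).$$
Then $\O_X(Z_\sigma)\simeq L(-B)$. The coefficient of $D_v$ in $Z_\sigma$ is
$h_v(\sigma)+\langle u,v\rangle-\varepsilon_v$, which is zero for
$v\in\sigma$.

(1) The coordinates of $u$ have sum at most $n$, with equality only if all of
them are $1$. By Proposition~\ref{monomial}, $Z_\sigma$ is effective. Its
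support misses $U_\sigma$, and these open sets cover $X$. Hence $L(-B)$ is
globally generated.

(2) For each $i$, the coordinates of $u+e_i$ have sum at most $n+1$, with
equality only if all of them are positive. By Proposition~\ref{monomial},
$Z_\sigma+\dv(x_i)$ is effective. If $v\notin\sigma$, then
$\langle e_i,v\rangle<0$ for some $i$, so $D_v$ has positive coefficient in
$Z_\sigma$. Thus $Z_\sigma$ is the divisor of a global section $s$ of $L(-B)$
which is nonzero exactly on $U_\sigma$, and $sx_1,\ldots,sx_n$ are global
sections as well.

It follows that $L(-B)$ defines a morphism from $X$ to a projective space.
The inverse image of the affine chart $s\neq0$ is
$U_\sigma=\Spec k[x_1,\ldots,x_n]$, and each $x_i$ is the pull-back of a
function on that chart. So the morphism is a closed immersion over each such
chart. These charts cover the image, which is closed since $X$ is complete.
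Hence $L(-B)$ is very ample.
\end{proof}

\smallskip

{\bf Remark.} Smoothness is not what makes the proof of (1) short. Let
$X\not\simeq\PP^n$ be any complete toric variety of dimension $n$. Let $A$ and
$B=\sum_v\varepsilon_vD_v$ be invariant $\QQ$-Cartier $\QQ$-divisors such that
$0\leq\varepsilon_v\leq1$, the divisor $A-B$ is Cartier, and $A$ has degree at
least $n$ on each integral invariant curve. Then $\O_X(A-B)$ is globally
generated. This is Fujino's theorem \cite{Fj1}, in the form given in
\cite{Pa}. (Those papers also prove that $A-B$ is nef when it is not Cartier,
which we do not recover.)

To see this, let the $e_i$ be the primitive generators of the rays of
$\sigma^\vee$, and allow $u_\sigma\in M\otimes\QQ$. Lemma~\ref{wall} still
holds (\cite{Pa}, Lemma 2), so Lemma~\ref{descent} does too, with the same
proof. Take $u\in M\otimes\QQ$ with $\langle u,w\rangle=\varepsilon_w$ for all
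$w\in R\cap\sigma$. By Carath\'eodory's theorem we can renumber so that
$u=\sum_{i=1}^nc_ie_i$, with $c_i\geq0$ and $e_1,\ldots,e_n$ linearly
independent. Each $e_i$ is at least $1$ on some $w\in R\cap\sigma$, so
$c_i\leq1$. Hence all terms on the right of \eqref{average} are nonnegative.

Suppose that they all vanish for some $v\in R\setminus\sigma$. Then $c_i=1$
and $t_i=n$ for $i\leq n$. Thus $\sum_{i\leq n}\langle e_i,w\rangle\leq1$ for
every generator $w$ of $\sigma$, so these generators form the basis dual to
$e_1,\ldots,e_n$, and $\sigma$ is smooth. As before, $v=-\sum_iw_i$ and
$\sigma_i$ contains the cone spanned by $\tau_i$ and $v$. These cones and
$\sigma$ cover $N\otimes\RR$, while $\sigma,\sigma_1,\ldots,\sigma_n$ have
disjoint interiors. So the inclusions are equalities and $X\simeq\PP^n$, which
was excluded.

Therefore all coefficients of $Z_\sigma=A-B+\dv(\chi^{u_\sigma+u})$ are
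greater than $-1$. Since $Z_\sigma$ is zero on $U_\sigma$ and $A-B$ is
Cartier, we have $u_\sigma+u\in M$. So $Z_\sigma$ is integral, hence
effective, and we conclude as in (1).

\end{document}
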